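\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathfrak M}
\newcommand{\Mt}{\widetilde{\mathfrak M}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\IH}{I\!H}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bc}{\operatorname{bc}\Delta}
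\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\varepsilon}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\qed\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Intersection Betti numbers of hypertoric varieties as traces}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Proudfoot and Webster showed that the intersection Betti numbers of an affine hypertoric variety are the $h$-numbers of a broken circuit complex. We give a short proof, which consists of taking the trace of an idempotent on a Stanley-Reisner ring in its monomial basis. The idempotent exists because a sum of nonzero squares is nonzero. The proof needs no point counting, normal slices or convolution formulas, and it is independent of the Weil conjectures and the decomposition theorem.
\end{quote}
}
\bigskip

\noindent
Let $a_1,\ldots,a_n\in\Z^d$ be nonzero vectors that span $\Q^d$, and let $\A$ be the central arrangement of weighted, cooriented hyperplanes with these normal vectors. Repetitions are allowed, and we assume neither primitivity nor unimodularity. To $\A$ one associates an affine hypertoric variety $\M=\M(\A)$ of dimension $2d$, with an action of a $d$-dimensional torus $T$ and an equivariant orbifold resolution $\pi:\Mt\to\M$ \cite{BD,HS}. Our varieties are complex, and cohomology has rational coefficients.

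Two simplicial complexes on $\{1,\ldots,n\}$ govern the topology of these spaces. The {\bf matroid complex} $\Delta$ consists of the sets $I$ for which the vectors $(a_i)_{i\in I}$ are independent. Its minimal non-faces are the {\bf circuits}, and deleting the least element from a circuit produces a {\bf broken circuit}. The sets containing no broken circuit form the {\bf broken circuit complex} $\bc\subseteq\Delta$, whose {\bf\boldmath $h$-polynomial} is
$$h^{br}_\A(q)=\sum_{I\in\bc}q^{|I|}(1-q)^{d-|I|}.$$
Our purpose is to give a simple proof of the following result of Proudfoot and Webster \cite[4.3]{PW}, which appears below as Theorem \ref{main}.

\begin{theorem*}
The intersection cohomology of $\M(\A)$ vanishes in odd degrees, and
$\sum_i\dim\IH^{2i}(\M(\A))\,q^i=h^{br}_\A(q)$.
\end{theorem*}

We know of three earlier routes to this theorem. The original one, recast in \cite[\S 4.5]{Pr}, stratifies $\M$, constructs normal slices, counts the points of the strata over finite fields, and uses purity to obtain a recursion, which is then solved by a M\"obius function calculation. A second is to read \cite[\S 5]{PW} backwards. One applies the decomposition theorem to $\pi$, determines every summand with its monodromy and multiplicity, and compares the outcome with the convolution formula of Kook, Reiner and Stanton \cite{KRS}. The third is due to Braden and Proudfoot \cite{BP}, who prove a finer, functorial statement. Starting from the stratification of \cite{PW}, they turn the equivariant intersection cohomology sheaf $\IC$ into a sheaf on the lattice of flats, and identify it by means of the theory of minimal extension sheaves.

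The last of these is closest to our argument, and from it we take the idea of restricting $\IC$ to one $T$-orbit for each flat and comparing with Stanley-Reisner rings. Our observation is that, for the Betti numbers, neither the resulting sheaf nor the other summands of $\pi_*\Q$ need to be identified. Projection of $\pi_*\Q$ onto $\IC$ acts on $H^*_T(\Mt)$, which is the Stanley-Reisner ring of $\Delta$. We take its trace in the monomial basis, without knowing any of the matrix entries. A monomial whose support has rank $r$ has degree at least $r$, while the intersection cohomology Poincar\'e polynomial along a flat of rank $r>0$ has degree less than $r$. These two bounds determine the answer.

Section \ref{setup} fixes notation, Section \ref{fibers} computes the equivariant cohomology of $\Mt$ and of the fibers of $\pi$, and Section \ref{betti} takes the trace. A reader who is willing to quote the decomposition theorem for the fact that $\IC$ is a summand of $\pi_*\Q$ may stop there. In Section \ref{splitting} we prove that fact directly. Beyond the construction of $\M$ and $\Mt$, the complete proof therefore uses only the formalism of perverse sheaves and equivariant cohomology, including localization, and the Cohen-Macaulay property of matroid complexes. No result of \cite{PW} or \cite{BP} is used.

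\section{Hypertoric varieties}\label{setup}

The vectors $a_i$ define a surjection from $T^n=(\C^\times)^n$ to $T=(\C^\times)^d$. Let $K$ be its kernel, which may be disconnected. A subscript $\R$ on a group will denote its maximal compact subgroup. Let $T^n$ act on $\C^{2n}$ by $t\cdot(z,w)=(t_iz_i,t_i^{-1}w_i)_i$, and put
$$V=\big\{(a_i\cdot x)_i\mid x\in\R^d\big\}\subseteq\R^n,\qquad
Z=\big\{(z,w)\mid (z_iw_i)_i\in V_\C\big\}.$$
Thus $Z$ is the zero set of the algebraic moment map for $K$. Choose $\theta\in\Z^n$ generic, in the sense that
\begin{equation}\label{generic}
(\theta+V)\cap\{x\mid x_i=0\text{ for all }i\in I\}\neq\emptyset
\quad\Longleftrightarrow\quad I\in\Delta,
\end{equation}
and regard $\theta$ as a character of $K$. The {\bf hypertoric varieties} that concern us are the GIT quotients $\M=Z\git K$ and $\Mt=Z\git_{\!\theta}K$.

We recall the basic features of this construction \cite{BD,HS}. Both varieties are irreducible of dimension $2d$, and the natural map $\pi:\Mt\to\M$ is projective, birational and $T$-equivariant. The group $K$ has finite stabilizers on the $\theta$-semistable locus, and $\Mt$ is an orbifold with a $T$-invariant symplectic form. Finally, let
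$$\eta:\C^{2n}\to\R^n\times\C^n,\qquad \eta(z,w)=\big(|z_i|^2-|w_i|^2,\ z_iw_i\big)_i.$$
This is a proper surjection whose fibers are the $T^n_\R$-orbits, and the Kempf-Ness theorem gives a $T_\R$-equivariant homeomorphism
\begin{equation}\label{kn}
\Mt\cong\eta^{-1}\big((\theta+V)\times V_\C\big)\big/K_\R.
\end{equation}

The {\bf type} of a vector $v\in V_\C$ is the set $\{i\mid v_i=0\}$, and the sets that occur as types are the {\bf flats} of $\A$. The {\bf rank} $\rk F$ of a flat is the dimension of the span of $(a_i)_{i\in F}$. The vectors of type $F$ form a dense open subset of a linear space of dimension $d-\rk F$. The empty set is a flat, because no $a_i$ is zero. We write $\overline I$ for the smallest flat containing $I$, so that $\rk\overline I=|I|$ when $I\in\Delta$.

Let $\Phi:\M\to V_\C$ be the map given by the invariant functions $z_iw_i$. Fix $v$ of type $F$, and put
$$Z_v=\{(z,w)\mid z_iw_i=v_i\text{ for all }i\},\qquad X_v=\Phi^{-1}(v),\qquad \Xt_v=\pi^{-1}(X_v).$$
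The points of $Z_v$ with $z_i=w_i=0$ for all $i\in F$ form one closed $T^n$-orbit, whose stabilizer is the coordinate torus indexed by $F$. Their image in $X_v$ is therefore a closed orbit
$$O_v\cong T/T_F,$$
where $T_F$ is the image of that coordinate torus in $T$. It is a connected torus of dimension $\rk F$.

Multiplying $z_i$ and $w_i$ by $s\in\C^\times$ for all $i\in F$ preserves $Z_v$ and commutes with $T^n$. We call the induced actions on $X_v$ and $\Xt_v$ {\bf scaling}. On $X_v$ scaling extends to $s=0$, where it becomes a $T$-equivariant retraction $\rho:X_v\to O_v$.

\begin{lemma}\label{contract}
The inclusion $\pi^{-1}(O_v)\subseteq\Xt_v$ induces an isomorphism on cohomology, and hence on $T$-equivariant cohomology.
\end{lemma}

\begin{proof}
Let $U$ be a neighborhood of the subvariety $\pi^{-1}(O_v)$ in $\Xt_v$ that deformation retracts onto it. Since $\pi$ is proper, $U$ contains the preimage of a neighborhood of $O_v$. Scaling by small $s>0$ therefore moves any given compact set into $U$, while preserving $\pi^{-1}(O_v)$. It follows that every relative cycle of the pair $(\Xt_v,\pi^{-1}(O_v))$ is a boundary.
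\end{proof}

\section{The cohomology of the fibers}\label{fibers}

For a simplicial complex $\Sigma$ on $\{1,\ldots,n\}$, the {\bf Stanley-Reisner ring} $\SR(\Sigma)$ is the quotient of $\Q[e_1,\ldots,e_n]$ by the monomials whose supports are not faces. The remaining monomials form a basis. We identify $\Q[e_1,\ldots,e_n]$ with $H^*_{T^n}(pt)$, so a monomial $m$ lies in cohomological degree $2\deg m$, and it contributes $q^{\deg m}$ to Hilbert series. For a flat $F$, let $\Delta_F=\{I\in\Delta\mid I\subseteq F\}$.

The ring $H^*_T(\Mt)$ was found by Konno \cite{Ko} and by Hausel and Sturmfels \cite{HS}. We need the restriction maps as well, so we include a proof, in the spirit of the calculation of Davis and Januszkiewicz for toric manifolds \cite{DJ}.

\begin{proposition}\label{sr}
Let $v$ have type $F$. There are isomorphisms
$$H^*_T(\Mt)\cong\SR(\Delta)\qquad\text{and}\qquad H^*_T\big(\pi^{-1}(O_v)\big)\cong\SR(\Delta_F),$$
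under which restriction is the map that sets $e_i=0$ for $i\notin F$.
\end{proposition}

\begin{proof}
Let $W\subseteq\R^n\times\C^n=(\R\times\C)^n$ be a real affine subspace. For a monomial $m$, let $W_m$ be the set of $x\in W$ with $x_i=0$ for all $i\in\supp m$. Consider the Leray spectral sequence of the map from the Borel construction of $\eta^{-1}(W)$ to $W$. By proper base change, applied to compact approximations of $ET^n_\R$, the sum of the higher direct images of $\Q$ has stalk
$$H^*_{T^n_\R}\big(\eta^{-1}(x)\big)=\Q[e_1,\ldots,e_n]\big/\langle e_i\mid x_i\neq0\rangle$$
at $x$. It is thus the quotient of the constant sheaf $\Q[e_1,\ldots,e_n]$ in which $m$ survives exactly on $W_m$, namely $\bigoplus_m\Q_{W_m}\cdot m$. Each $W_m$ is an affine space or empty, so this sheaf has no higher cohomology, and
$$H^*_{T^n_\R}\big(\eta^{-1}(W)\big)=\Q[e_1,\ldots,e_n]\big/\langle m\mid W_m=\emptyset\rangle.$$
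By \eqref{generic}, this ring is $\SR(\Delta)$ for $W=(\theta+V)\times V_\C$, and $\SR(\Delta_F)$ for $W=(\theta+V)\times\{v\}$. As $K_\R$ acts with finite stabilizers, \eqref{kn} identifies the two rings with $H^*_T(\Mt)$ and $H^*_T(\Xt_v)$, compatibly with the classes $e_i$. Now apply Lemma \ref{contract}.
\end{proof}

\begin{corollary}\label{even}
Let $y\in O_v$. Then $H^*(\Mt)$ and $H^*(\pi^{-1}(y))$ vanish in odd degrees, and the first surjects onto the second.
\end{corollary}

\begin{proof}
Since $\pi^{-1}(O_v)=T\times_{T_F}\pi^{-1}(y)$, we have $H^*_{T_F}(\pi^{-1}(y))\cong\SR(\Delta_F)$. This ring is Cohen-Macaulay of dimension $\rk F$, because matroid complexes are shellable \cite[\S 7.3]{Bj}. Like the equivariant cohomology of any variety, it is a finitely generated module over $H^*_{T_F}(pt)$. That is a polynomial ring in $\rk F$ variables, so the module is free. By the Eilenberg-Moore spectral sequence, $H^*(\pi^{-1}(y))$ is then the quotient $\SR(\Delta_F)\otimes_{H^*_{T_F}(pt)}\Q$. In the same way, $H^*(\Mt)$ is a quotient of $\SR(\Delta)$. Both claims now follow from Proposition \ref{sr}.
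\end{proof}

\begin{remark}
Freeness of $\SR(\Delta)$ over $H^*_T(pt)$ also shows that the Poincar\'e polynomial of $\Mt$ is the $h$-polynomial of $\Delta$. This is the other Betti number formula in {\em\cite{PW}}, first proved in {\em\cite{BD,HS}}.
\end{remark}

\section{The Betti numbers of \boldmath$\M$}\label{betti}

We work in the equivariant derived category \cite{BL}, and write $\pi_*$ for the derived direct image. We normalize $\IC$ to be the constant sheaf in degree zero on the smooth locus of $\M$. Part of the definition of $\IC$ is the support condition
\begin{equation}\label{support}
\dim\supp\mathcal H^j(\IC)<2d-j\qquad\text{for all }j>0.
\end{equation}
The next statement is a special case of the decomposition theorem (\cite[6.2.5]{BBD}, \cite[\S 5.3]{BL}). We prove it without that theorem in Section \ref{splitting}.

\begin{proposition}\label{split}
The equivariant complex $\IC$ is a direct summand of $\pi_*\Q_{\Mt}$.
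\end{proposition}

By Corollary \ref{even}, it follows that $\IH^*(\M)$ and the stalks of $\IC$ along the orbits $O_v$ vanish in odd degrees. For a flat $F$, the union of the orbits $O_v$ with $v$ of type $F$ has dimension $2d-2\rk F$. If $F\neq\emptyset$, then by \eqref{support} this union contains a point $y_F$ at which $\mathcal H^j(\IC)$ vanishes for all $j\geq2\rk F$. If $F=\emptyset$, it contains a smooth point $y_\emptyset$ of $\M$. Putting $P_F(q)=\sum_i\dim\mathcal H^{2i}(\IC)_{y_F}\,q^i$, we have
\begin{equation}\label{degree}
P_\emptyset=1\qquad\text{and}\qquad\deg P_F<\rk F\quad\text{for }F\neq\emptyset.
\end{equation}

\begin{lemma}\label{trace}
There are power series $c_G\in q^{\rk G}\,\Q[[q]]$, indexed by the flats, such that for every flat $F$,
\begin{equation}\label{sum}
\frac{P_F(q)}{(1-q)^{\rk F}}=\sum_{G\subseteq F}c_G(q).
\end{equation}
For $F=\{1,\ldots,n\}$, we have $P_F(q)=\sum_i\dim\IH^{2i}(\M)\,q^i$.
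\end{lemma}

\begin{proof}
Let $\eps$ be an idempotent endomorphism of $\pi_*\Q$ with image $\IC$, and let $O_v$ be the orbit of $y_F$. By Proposition \ref{sr} and proper base change, $\eps$ acts on
$$H^*_T(\M;\pi_*\Q)=\SR(\Delta)\qquad\text{and on}\qquad H^*_T(O_v;\pi_*\Q)=\SR(\Delta_F),$$
commuting with restriction. Its image in the second space is $H^*_T(O_v;\IC)=H^*_{T_F}(y_F;\IC)$. The stalk at $y_F$ is even, so the spectral sequence for this group degenerates, and its Hilbert series is the left side of \eqref{sum}. Likewise the image of $\eps$ in the first space is $\IH^*_T(\M)$, with Hilbert series $(1-q)^{-d}\sum_i\dim\IH^{2i}(\M)\,q^i$. The two spaces coincide when $F=\{1,\ldots,n\}$, which gives the last assertion.

For each monomial $m\in\SR(\Delta)$, let $\eps_m\in\Q$ be the coefficient of $m$ in $\eps(m)$. Restriction discards the monomials that are not supported in $F$, so the diagonal entries of $\eps$ on $\SR(\Delta_F)$ are the numbers $\eps_m$ with $\supp m\subseteq F$. The rank of an idempotent is its trace. Hence \eqref{sum} holds with
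$$c_G(q)=\sum_{\overline{\supp m}\,=\,G}\eps_m\,q^{\deg m},$$
and every monomial in this sum has $\deg m\geq|\supp m|=\rk G$.
\end{proof}

\begin{theorem}\label{main}
The intersection cohomology of $\M$ vanishes in odd degrees, and its Poincar\'e polynomial is $h^{br}_\A(q)$.
\end{theorem}

\begin{proof}
Odd vanishing was noted above. For each flat $F$, put
$$h_F(q)=\sum_{I\in\bc,\ I\subseteq F}q^{|I|}(1-q)^{\rk F-|I|}.$$
It suffices to prove that $P_F=h_F$ for all $F$. The polynomials $h_F$ satisfy \eqref{sum}, with $c_G$ replaced by
$$b_G(q)=\#\{I\in\bc\mid\overline I=G\}\cdot\Big(\frac{q}{1-q}\Big)^{\rk G}.$$
They also satisfy \eqref{degree}. Indeed, let $i$ be the least element of a nonempty flat $F$. If $F$ contains a broken circuit then it contains the whole circuit, so no broken circuit inside $F$ contains $i$. Adding or removing $i$ thus pairs off the terms of $h_F$, and their coefficients of $q^{\rk F}$ cancel.

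We show by induction that $P_F=h_F$ and $c_F=b_F$. For $F=\emptyset$ all four are equal to $1$. For $F\neq\emptyset$, subtracting the two versions of \eqref{sum} leaves
$$P_F-h_F=(1-q)^{\rk F}(c_F-b_F).$$
The left side has degree less than $\rk F$, and the right side is divisible by $q^{\rk F}$. Both are therefore zero.
\end{proof}

\begin{example}
For three distinct lines in the plane, each flat of rank one has $P_F=1$ and $c_F=q/(1-q)$. The Poincar\'e polynomial is then the part of $(1-q)^2+3q(1-q)$ of degree less than $2$, which is $1+q$.
\end{example}

\section{The splitting}\label{splitting}

We now prove Proposition \ref{split}, using only Sections \ref{setup} and \ref{fibers}. The principle that a semismall direct image splits when its intersection forms are nondegenerate is due to de Cataldo and Migliorini \cite{dCM}. For smooth $\Mt$, Hausel and Swartz \cite{HSw} proved combinatorially that the form in middle degree is definite, and Braden and Mautner \cite{BM} studied $\pi_*\Q$ and its modular analogues by equivariant localization. We use a single form, on all of equivariant cohomology, which treats every support at once. It is definite because tangent weights in a symplectic variety come in opposite pairs, a fact familiar from \cite{MO}.

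\begin{lemma}\label{squares}
If $\gamma\in H^*_{T,c}(\Mt)$ is nonzero, then so is $\int_{\Mt}\gamma^2\in H^*_T(pt)$.
\end{lemma}

\begin{proof}
If a point of \eqref{kn} is fixed, then $\{i\mid z_i=w_i=0\}$ is a face of $\Delta$ of size $d$. This face determines the value of $\eta$, and hence the point. So the fixed points are finite in number. By Corollary \ref{even} and Poincar\'e duality, $H^*_c(\Mt)$ is even, and therefore $H^*_{T,c}(\Mt)$ is a free $H^*_T(pt)$-module. The kernel of restriction to the fixed points is torsion by the localization theorem, so $\gamma|_p\neq0$ for some fixed point $p$.

Since $T$ preserves the symplectic form, its weights in an orbifold chart at a fixed point $p$ are nonzero rational linear forms $\pm\chi_{p,1},\ldots,\pm\chi_{p,d}$. If $\Gamma_p$ is the orbifold group at $p$, the localization formula (\cite{AB}, and \cite{Me} for orbifolds) reads
$$\int_{\Mt}\gamma^2=(-1)^d\sum_p\frac1{|\Gamma_p|}\left(\frac{\gamma|_p}{\chi_{p,1}\cdots\chi_{p,d}}\right)^{\!2}.$$
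A positive combination of squares of real rational functions, not all zero, is nonzero.
\end{proof}

The inequality in the next lemma says that $\pi$ is semismall, which is deduced from normal slices in \cite[\S 2]{PW}. A dimension count is enough.

\begin{lemma}\label{semismall}
Let $Y\subseteq\M$ be closed and irreducible, let $y$ be a general point of $Y$, and let $f=\dim\pi^{-1}(y)$. Then $\dim Y+2f\leq2d$. If equality holds, then $y\in O_{\Phi(y)}$, and $Y$ is the hypertoric variety of a central arrangement.
\end{lemma}

\begin{proof}
Every $Z_v$ is a product of $n$ curves, so every $\Xt_v$ has dimension at most $n-\dim K=d$. Now let $v=\Phi(y)$, let $F$ be its type, and let $r=\rk F$. Then $\dim\Phi(Y)\leq d-r$, so
$$\dim Y+f\leq\dim\pi^{-1}(Y)\leq 2d-r.$$
The fibers of the equivariant map $\rho\pi:\Xt_v\to O_v$ are all isomorphic, and thus have dimension at most $r$. One of them contains $\pi^{-1}(y)$, so $f\leq r$. Adding the two bounds gives the inequality.

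If equality holds, then $f=r$ and $\dim Y=2d-2r$. The preimage of the whole scaling orbit of $y$ lies in one fiber of $\rho\pi$, so $f=r$ forces this orbit to be a point, and $y=\rho(y)\in O_v$. Hence $Y$ lies in the image of $Z\cap\{z_i=w_i=0\text{ for }i\in F\}$. By definition, this image is the affine hypertoric variety of the vectors $(a_i)_{i\notin F}$, regarded as nonzero cocharacters of $T/T_F$. It is irreducible of dimension $2d-2r$, so it equals $Y$.
\end{proof}

Put $\cS=\pi_*\Q[2d]$. Since $\Mt$ is an orbifold and $\pi$ is proper, Poincar\'e duality identifies $\cS$ with its Verdier dual $\DD\cS$. By Lemma \ref{semismall}, $\cS$ is then perverse. Because $T$ is connected, the perverse subquotients of $\cS$ and the maps between them are automatically equivariant \cite[\S 6.2]{Ac}. For a map $u:\cQ\to\cS$, we write $u^\vee:\cS\to\DD\cQ$ for its dual.

\begin{lemma}\label{anisotropic}
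Assume Proposition \ref{split} for arrangements of rank less than $d$. If $u:\cQ\to\cS$ is the inclusion of a simple perverse subsheaf with support $Y\neq\M$, then $u^\vee u\neq0$.
\end{lemma}

\begin{proof}
Write $\DD\cQ=\IC(Y,\cL)[k]$, where $k=\dim Y$ and $\cL$ is an irreducible local system on a dense open subset of $Y$. Let $y\in Y$ be general. The map $u^\vee$ is an epimorphism, and its kernel, being perverse, has no stalk cohomology at $y$ in degree $1-k$. So $u^\vee$ induces a surjection
$$H^{2d-k}(\pi^{-1}(y))=\mathcal H^{-k}(\cS)_y\longrightarrow\cL_y.$$
In particular $2\dim\pi^{-1}(y)\geq2d-k$, and equality holds in Lemma \ref{semismall}. Corollary \ref{even} now applies to $y$, and shows that the composition
$$H^{-k}(\M;\cS)\overset{u^\vee}{\longrightarrow}H^{-k}(\M;\DD\cQ)\longrightarrow\cL_y$$
is onto. This has two consequences. First, $\cL$ is spanned by global sections, so it is the constant sheaf $\Q$. Second, $u^\vee$ is nonzero on cohomology, so by duality there is a class $\alpha\in H^*_c(\M;\cQ)$ with $u(\alpha)\neq0$.

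Up to a shift, $H^*_c(\M;\cQ)$ is dual to $\IH^*(Y)$. Since $Y$ is hypertoric of smaller rank, our assumption and Corollary \ref{even} show that $\IH^*(Y)$ is even. The spectral sequence for $H^*_{T,c}(\M;\cQ)$ therefore degenerates, and $\alpha$ lifts to an equivariant class $\tilde\alpha$. The class $u(\tilde\alpha)\in H^*_{T,c}(\Mt)$ lifts $u(\alpha)$, so it is nonzero. By naturality of the equivariant duality pairing and Lemma \ref{squares},
$$\big\langle\tilde\alpha,\,u^\vee u(\tilde\alpha)\big\rangle=\big\langle u(\tilde\alpha),\,u(\tilde\alpha)\big\rangle=\int_{\Mt}u(\tilde\alpha)^2\neq0.$$
Thus $u^\vee u\neq0$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{split}:}
We use induction on $d$, the case $d=0$ being trivial. Let $g:\cN\to\cS$ be the inclusion of the largest perverse subsheaf whose support is not all of $\M$. By Lemma \ref{anisotropic}, the kernel of $g^\vee g:\cN\to\DD\cN$ has no simple subobject, so it is zero. As $\cN$ and $\DD\cN$ have the same length, $g^\vee g$ is an isomorphism. Hence
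$$\cS=\cN\oplus\ker g^\vee,\qquad\text{and}\qquad\cS/\cN\cong\ker g^\vee\cong\DD(\cS/\cN).$$
The second summand has no nonzero subobject of smaller support, by the choice of $\cN$. Being self-dual, it has no such quotient either. It agrees with $\Q[2d]$ on a dense open set, because $\pi$ is birational. These properties characterize $\IC[2d]$.
\qed

\end{document}
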